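# Coupled Dirac-harmonic maps from closed surfaces of every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every closed manifold of dimension at least four with a generic metric contains a nonconstant Dirac-harmonic two-sphere. So does every closed real or complex hyperbolic manifold of real dimension at least four. In nonpositive curvature these spheres are not harmonic, and they yield infinitely many coupled Dirac-harmonic maps from every closed spin surface. For a negatively curved oriented surface as target, we determine in every genus exactly which homotopy classes contain coupled Dirac-harmonic maps.

## 1. Introduction

Let $M$ be a closed connected Riemann surface of genus $g$ with a spin structure, and let $(N,h)$ be a closed Riemannian manifold of dimension $n$. A *Dirac-harmonic map* [CJLW] is a smooth critical point $(\phi,\psi)$ of
$$\mathcal E(\phi)+\tfrac12\int_M\langle\psi,D_\phi\psi\rangle,\qquad \mathcal E(\phi)=\tfrac12\int_M|d\phi|^2 .$$
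Here $\psi$ is a complex spinor with values in $\phi^*TN$, and $D_\phi$ is the twisted Dirac operator. The solution is *coupled* if $\phi$ is not harmonic. The basic problem of the subject is existence. Chen, Jost, Sun and Zhu [CJSZ] developed their estimates and heat flow as an approach to it.

### Previous results for closed domains

* Index theory and heat flows give solutions with nonzero spinor, but do not ensure coupling [AG, JSZ].
* Ammann [Am] showed that coupling can occur only where $\dim\ker D_\phi$ jumps, and asked whether it ever occurs.
* Békési [Be] and Jost–Zhu [JZ1] recently found coupled solutions on tori and on certain products with a circle. Their higher-dimensional targets have special geometry, such as a totally geodesic surface.
* The best general theorem is due to Jost–Zhu [JZ2]. A homotopy class $\alpha$ of maps from a *torus* to an oriented *surface* contains a coupled solution if and only if $N$ is not flat and $\deg\alpha\cdot\chi(N)=0$.
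* Yang [Ya] showed that coupling into an oriented surface requires $|\deg\alpha\cdot\chi(N)|\le g-1$.

To my knowledge, there was no existence theorem for coupled solutions on the sphere, on a general surface of genus $g\ge2$, or in general targets of higher dimension.

### New results

**Theorem A.** *Suppose that one of the following holds.*

1. *$n\ge4$, and $h$ belongs to an open dense set of smooth metrics on $N$, specified in Section 4.*
2. *$N$ is Kähler, of complex dimension at least two, with negative holomorphic bisectional curvature.*
3. *$N$ is real hyperbolic and $n\ge4$.*

*Then there is a Dirac-harmonic map $S^2\to N$ with nonzero spinor and with energy $\mathcal E=\mu>0$.*

*Suppose in addition that $N$ contains no nonconstant harmonic sphere, as is the case in nonpositive sectional curvature. Then every closed spin surface $M$ admits a coupled Dirac-harmonic map to $N$ of energy $d\mu$ for every integer $d\ge3g+1$.*

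Unlike the Sacks–Uhlenbeck theorem, Theorem A makes no assumption on the topology of $N$. The bound $n\ge4$ is sharp: for $n\le3$ every Dirac-harmonic sphere is harmonic (Section 2).

**Theorem B.** *Let $N$ be a closed oriented surface with Gaussian curvature $K_N<0$, and let $M$ be any closed spin surface. A homotopy class $\alpha\in[M,N]$ contains a coupled Dirac-harmonic map if and only if*
$$|\deg\alpha\cdot\chi(N)|\le g-1 .$$
*In that case it contains coupled solutions of arbitrarily large energy.*

Necessity is Yang's result, and the case $g=1$ is contained in [JZ2]. The new statement is existence for all $g\ge2$, for every conformal structure and every spin structure.

**Corollary C.** *Let $N$ be a closed hyperbolic manifold of dimension $n\ge2$. A coupled Dirac-harmonic map $M\to N$ exists if and only if $g\ge1$ or $n\ge4$.*

The maps in Theorem A factor through a sphere. I do not treat prescribed homotopy classes for $n\ge3$, or the long-time behaviour of the flow of [CJSZ]. The introduction of [Be] mentions an uncoupling result of Mo for domains of positive scalar curvature. I have not consulted that paper. By Theorem A, such a result needs further hypotheses.

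### Method

For Theorem A we minimize $\mathcal E$ among maps that carry a harmonic spinor. One chiral half of $\psi$ expresses the constraint, and the other half is its Lagrange multiplier. For Theorem B we use min–max over a covering of a symmetric product of $M$.

On tori, where the kernel is explicit, Jost and Zhu also identify the coupling term with a multiplier. Frank and Loss [FL] study related extremal problems for magnetic zero modes. The main difficulty here is that the constraint can be singular. We handle this by adapting the Goh condition of optimal control [AS].

## 2. Holomorphic form of the equations

Let $K$ be the canonical bundle of $M$, and let $S$ be the square root of $K$ given by the spin structure. Put $E=E_\phi=\phi^*TN\otimes\mathbb C$. It carries the operator $\bar\partial_\phi=\nabla^{0,1}$ and the complex *bilinear* extension $(\cdot,\cdot)$ of $h$. We compute in conformal coordinates $z=x+iy$ and integrate densities against $dx\,dy$.

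In these coordinates
$$D_\phi=2\begin{pmatrix}0&-\nabla_z\\ \nabla_{\bar z}&0\end{pmatrix};$$
compare [CJSZ, §6]. Write $\psi=(a,-\bar b/2)$ with $a,b\in\Gamma(S\otimes E)$. The action becomes $\mathcal E(\phi)-\operatorname{Re}\int(b,\nabla_{\bar z}a)$.

For a section $\Theta$ of $K\otimes\Lambda^2E$, set
$$\mathcal F(\Theta)=\operatorname{Re}\,R(\Theta)\phi_{\bar z},\qquad\text{where } R(a\wedge b)=R^N(a,b).$$
With $\tau$ the tension field, the Dirac-harmonic map equations are
$$a,b\in H^0(S\otimes E_\phi),\qquad \tau(\phi)=\mathcal F(a\wedge b).\tag{1}$$
They are preserved by composition with totally geodesic isometric immersions.

On $S^2$ we have $S=\mathcal O(-1)$, and we write $E(k)=E\otimes\mathcal O(k)$. The holomorphic one-forms $(a,a)$, $(a,b)$, $(b,b)$ vanish, so $a$ and $b$ span an isotropic subspace. If $n\le3$, this forces $a\wedge b=0$, and $\phi$ is harmonic.

### Maps of finite energy

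Embed $N$ isometrically in $\mathbb R^{n'}$, and let $\Pi(p)$ be the orthogonal projection onto $T_pN$. The following lemma is essentially known [He, Sh].

**Lemma 1.** *If $\phi\in W^{1,2}(M,N)$, then $E_\phi$ has local holomorphic frames which, together with their dual frames, lie in $W^{1,2}\cap L^\infty$.*

*Proof.* Put $\rho=2\Pi(\phi)-1$ and $\Omega=\frac12\rho\,d\rho$. The form $\Omega$ is skew. The connection $d+\Omega$ makes $\Pi(\phi)$ parallel and restricts to $\nabla$ on $\phi^*TN$.

On a small disc, [Ri, Lemma A.3] gives an orthogonal matrix function $P\in W^{1,2}$ such that $A=P^{-1}dP+P^{-1}\Omega P$ is coclosed. Since
$$2A=P^TdP+(\rho P)^Td(\rho P),$$
$dA$ is a sum of Jacobians of $W^{1,2}$ functions. The Lorentz space form of Wente's estimate [He, §3.4] gives $A\in L^{2,1}_{\rm loc}$.

As $1/z\in L^{2,\infty}$, on a smaller disc $U$ the equation
$$G=I-(\pi z)^{-1}*(1_UA_{\bar z}G)$$
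has a solution uniformly close to $I$, by contraction. This solution lies in $W^{1,2}(U)$. The columns of $PG$ form a holomorphic frame for $d+\Omega$. In this frame $\Pi(\phi)$ is a holomorphic projection, and its image is $E_\phi$. ∎

Multiplication by these frames preserves $W^{1,4/3}\subset L^4$. Hence $\bar\partial_\phi:W^{1,4/3}\to L^{4/3}$ is the ordinary Dolbeault operator of a holomorphic bundle. It is Fredholm, Serre duality holds, and holomorphic sections are bounded.

### Variations

Let $X_\phi$ be the space of real $W^{1,2}\cap L^\infty$ sections of $\phi^*TN$, and put $\phi_\xi=\exp_\phi\xi$. Parallel transport $P_s$ along $s\mapsto\phi_{s\xi}$ identifies $\bar\partial_{\phi_\xi}$ with $\bar\partial_\phi+B(\xi)$, where
$$B(\xi)=\int_0^1P_s^{-1}R(\partial_s\phi_{s\xi},\partial_{\bar z}\phi_{s\xi})P_s\,ds\ \in L^2(\mathfrak{so}(E)).$$
This expression is smooth in $(\phi,\xi)$ and linear in $(d\phi,\nabla\xi)$. Through second order in $\xi$,
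$$B(\xi)=R(\xi,\phi_{\bar z})+\tfrac12R(\xi,\nabla_{\bar z}\xi)+\tfrac12(\nabla_\xi R)(\xi,\phi_{\bar z})+\cdots.\tag{2}$$

Pair $\Lambda^2E$ with $\mathfrak{so}(E)$ by $\langle a\wedge b,A\rangle=(b,Aa)$. For bounded $\Theta$, the curvature symmetries give
$$\operatorname{Re}\int\langle\Theta,B(\xi)\rangle=-\int(\mathcal F(\Theta),\xi)+\tfrac12Q_{\phi,\Theta}(\xi)+\cdots,\tag{3}$$
where
$$Q_{\phi,\Theta}(\xi)=\operatorname{Re}\int\Big[(R(\Theta)\xi,\nabla_{\bar z}\xi)+((\nabla_\xi R)(\Theta)\xi,\phi_{\bar z})\Big].$$

**Lemma 2.** *Let $\Theta$ be bounded with $R(\Theta)\not\equiv0$. Let $Q$ be a quadratic form with $|Q(\xi)-Q_{\phi,\Theta}(\xi)|\le C\|\xi\|_\infty^2$. Then $Q$ is negative definite on spaces of arbitrarily large dimension consisting of fields $\Pi(\phi)\eta$ with $\eta$ smooth.*

*Proof.* Up to an error $O(\|\xi\|_\infty^2)$, we have
$$Q(\xi)=\int(T_1\xi,\nabla_x\xi)+(T_2\xi,\nabla_y\xi),$$
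where $T_1=\frac12\operatorname{Re}R(\Theta)$ and $T_2=-\frac12\operatorname{Im}R(\Theta)$ are skew. Suppose that $T_1\not\equiv0$ in some chart; the other case is the same.

Choose $u,v\in\mathbb R^{n'}$ such that $t=(T_1\Pi u,\Pi v)\not\equiv0$. Using Lebesgue points, choose any finite number of disjointly supported cutoffs $\chi_j$ with $\int\chi_j^2t\ne0$. For
$$\xi_j=\chi_j\,\Pi(\phi)(u\cos\nu x\pm v\sin\nu x)$$
we obtain
$$Q\Big(\sum c_j\xi_j\Big)=\nu\sum\pm c_j^2\int\chi_j^2t+O(|c|^2),$$
uniformly in $\nu$. Choose the signs to make every term negative, and take $\nu$ large. ∎

## 3. The least energy needed for a harmonic spinor

Define
$$\mathcal J=\{\phi\in W^{1,2}(S^2,N):H^0(E_\phi(-1))\neq0\}.$$
By Grothendieck's theorem and self-duality,
$$E_\phi=\bigoplus_i\mathcal O(k_i),\qquad k_1\ge\dots\ge k_n,\qquad k_i=-k_{n+1-i}.\tag{4}$$
Thus $\phi\in\mathcal J$ exactly when $E_\phi$ is holomorphically nontrivial. In particular, $\mathcal J$ contains no constant map.

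**Lemma 3.** *If the restricted holonomy group of $N$ is nonabelian, then $\mathcal J\neq\emptyset$.*

*Proof.* Fix $o\in N$ and a nontrivial homomorphism $\iota:SU(2)\to\mathrm{Hol}^0_o$. All loops below are contractible, based at $o$, and stationary near their endpoints.

*Step 1: realizing holonomies.* Consider smooth one-parameter families of loops whose initial holonomy is the identity. The initial derivatives of their holonomies form a vector space, by concatenation. Loops around thin rectangles show that this space contains every curvature endomorphism transported to $o$. By the Ambrose–Singer theorem it is the whole holonomy algebra.

The inverse function theorem therefore assigns to each element near $1\in\mathrm{Hol}^0_o$, smoothly, a loop with that holonomy. Any smooth null-homotopic map $c$ from a compact manifold to $SU(2)$ is a finite product of maps close to $1$. Hence $\iota\circ c$ is the holonomy of a smooth family of loops.

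*Step 2: an index argument.* Choose a continuous map $c:S^2\times S^1\to SU(2)$ of nonzero degree and a disc $\Delta\subset S^2$ with the following properties: $c$ is smooth on $\bar\Delta\times S^1$, and $c(s,\cdot)$ is constant for each $s\notin\Delta$. By Step 1 there are loops $\gamma_{s,\vartheta}$, for $s\in\bar\Delta$, with holonomy $\iota(c(s,\vartheta))$. Define
$$\phi_s(re^{i\vartheta})=\gamma_{s,\vartheta}\big((r-1)/\delta\big)\quad\text{for }1\le r\le1+\delta,\qquad \phi_s=o\quad\text{elsewhere}.$$

Trivialize $E_{\phi_s}$ on $r\le1+\delta$ by radial parallel transport, and outside by $T_oN\otimes\mathbb C$. The clutching function is $\iota\circ c(s,\cdot)$. The connection form has only a $d\vartheta$ component. It is supported in the annulus and bounded independently of $\delta$.

For $s\in\partial\Delta$ the inner trivialization extends over the sphere, and the connection form has $L^2$ norm $O(\sqrt\delta)$. Extend this family of connections over $S^2\setminus\Delta$ by scaling these forms to zero. For small $\delta$, the operators $\bar\partial$ of the added connections, twisted by $\mathcal O(-1)$, are invertible from $W^{1,4/3}$ to $L^{4/3}$.

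We now have a family of connections on the bundle over $S^2\times S^2$ with clutching function $\iota\circ c$. Its characteristic number $\mathrm{ch}_2$ is $\pm\deg c$ times the Dynkin index of $\iota$, and so is nonzero. By the families index theorem, some operator in the family is not invertible. That operator has index zero, so it has a kernel, and its parameter lies in $\Delta$. ∎

This is the mechanism of the sigma-model anomaly of Moore and Nelson.

*Remark.* For such targets, the constant in the estimate of [CJSZ, Theorem 1.2] cannot be bounded in terms of the energy of the map. Take the map $\phi$ just constructed and a nonzero $a\in H^0(E_\phi(-1))$, so that $a(z)=O(1/|z|)$. On the unit disc consider $\phi(z/\epsilon)$ and the spinor $\epsilon^{-1}\chi(z)a(z/\epsilon)$, where the cutoff $\chi$ equals $1$ near $0$. The image of this spinor under the Dirac operator is uniformly bounded, while its $L^q$ norm diverges for every $q>2$.

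**Lemma 4.** *If $\mathcal J\ne\emptyset$, then $\mathcal E$ attains its infimum on $\mathcal J$.*

*Proof.* Take a minimizing sequence $\phi_j$ and holomorphic sections $a_j(z)\sqrt{dz}$ with $\|a_j\|_{L^4(\mathbb C)}=1$. Since $\partial_{\bar z}a_j=-\Omega_{j,\bar z}a_j$, the Calderón–Zygmund inequality bounds $da_j$ in $L^{4/3}(\mathbb C)$.

We use Hedberg's interpolation argument. Let $a_{x,r}$ be the mean of $a$ over $B_r(x)$, and put $\|a\|_*=\sup_{x,r}r^{1/2}|a_{x,r}|$. With $\mathsf M$ the maximal function,
$$|a(x)|\le r^{-1/2}\|a\|_*+Cr\,\mathsf M(da)(x)\qquad\text{for all }r>0.$$
Optimizing in $r$ and integrating gives
$$\|a\|_4^4\le C\|a\|_*^{8/3}\|da\|_{4/3}^{4/3}.$$
Thus $\|a_j\|_*$ is bounded below.

The energy and the $L^4$ norm of a spinor are conformally invariant. After translations and dilations we may therefore assume $\int_{B_1}|a_j|\ge c>0$. Along a subsequence:

* $\phi_j\to\phi$ weakly in $W^{1,2}$ and almost everywhere;
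* $\Omega_j\to\Omega$ weakly in $L^2$;
* $a_j\to a$ strongly in $L^2_{\rm loc}$.

The limit $a$ is nonzero, tangent to $N$ along $\phi$, and holomorphic on $\mathbb C$. It lies in $L^4$, so by Lemma 1 its singularity at infinity is removable. Hence $\phi\in\mathcal J$, and $\phi$ minimizes by lower semicontinuity. ∎

## 4. Generic metrics

Consider the following two conditions on $h$.

* **(G1)** If $e,w\in T_pN\otimes\mathbb C$ are independent and $(e,e)=(e,w)=0$, then $R(e\wedge w)\ne0$.
* **(G2)** There is no smooth immersion $\phi$ of a disc with holomorphic sections $\Theta$ and $\Theta'\not\equiv0$ of $K\otimes\Lambda^2E_\phi$ such that $\tau(\phi)=\mathcal F(\Theta)$ and $\mathcal F(\Theta')=0$.

**Proposition 5.** *If $n\ge4$, both conditions hold on an open dense set of metrics in the $C^\infty$ topology.*

*Proof.* We show that a failure of either condition forces a jet of $h$, in any chart, into a fixed semialgebraic set of codimension greater than $n$. The closure of that set has the same codimension. Thom's transversality theorem, applied on finitely many compact coordinate patches, then proves the proposition.

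*Condition (G1).* The lines $[e\wedge w]$ depend on at most $2(n-2)+2(n-3)=4n-10$ real parameters. The bivector $e\wedge w$ is null, so its real and imaginary parts span a real plane in $\Lambda^2\mathbb R^n$.

Vanishing on a given plane imposes $n(n-1)-1$ conditions on a symmetric endomorphism of $\Lambda^2\mathbb R^n$. These conditions remain independent on curvature tensors. Indeed, any combination of them is represented by an operator of rank at most four. The orthogonal complement of the curvature tensors is $\Lambda^4\mathbb R^n$, and a nonzero four-form has rank at least six, as one sees by restricting to a suitable four-plane.

The codimension is therefore at least
$$n(n-1)-1-(4n-10)=n+(n-3)^2>n.$$

*Condition (G2).* Centre coordinates at a point where $\Theta'\ne0$, and let subscripts denote homogeneous Taylor terms. Let $Z_m$ be the semialgebraic set of jets
$$(h_{\le m+2},\ \phi_{\le m+1},\ \Theta_{\le m},\ \Theta'_{\le m})$$
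with $h_0>0$, $\phi_0=0$, $\phi_1$ injective and $\Theta_0'\ne0$, which satisfy

* $\tau(\phi)=\mathcal F(\Theta)$ and $\nabla_{\bar z}\Theta=\nabla_{\bar z}\Theta'=0$ through degree $m-1$;
* $\mathcal F(\Theta')=0$ through degree $m$.

Consider a fibre of $Z_m\to Z_{m-1}$. The first group of equations prescribes $\Delta\phi_{m+1}$, $\partial_{\bar z}\Theta_m$ and $\partial_{\bar z}\Theta_m'$, without involving $h_{m+2}$. This leaves $2n+2n(n-1)=2n^2$ real parameters for these three terms.

The last equation is then an affine condition on $h_{m+2}$. We claim that its linear part has rank at least $m+1$.

For covectors $\ell,\sigma$, put $\beta=\ell\wedge\sigma$. Adding $\ell^{m+2}\sigma\otimes\sigma$ to $h$ changes the degree $m$ part of the curvature by a nonzero multiple of $\ell^m\beta\otimes\beta$. After lowering an index, it changes the degree $m$ part of $\mathcal F(\Theta')$ by a nonzero multiple of
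$$(\ell\circ\phi_1)^m\,\beta(v,\cdot),\qquad v=\operatorname{Re}\big[\beta(\Theta_0')\,\phi_{\bar z}(0)\big].$$
For generic $(\ell,\sigma)$ we have $\beta(\Theta'_0)\ne0$, and $\beta$ is nondegenerate on the image of $\phi_1$. Then $\beta(v,\cdot)\ne0$. Choose $m+1$ such pairs whose forms $\ell\circ\phi_1$ are pairwise nonproportional. The $m$-th powers of these forms are independent, which proves the claim.

Let $J^k$ be the space of $k$-jets of metrics. We have shown that
$$\dim Z_m-\dim J^{m+2}\le\dim Z_{m-1}-\dim J^{m+1}+2n^2-(m+1).$$
For large $m$, the projection of $Z_m$ to $J^{m+2}$ thus has codimension greater than $n$. It is semialgebraic by the Tarski–Seidenberg theorem. ∎

## 5. The multiplier rule

**Proposition 6.** *Assume (G1), and let $\phi$ minimize $\mathcal E$ on $\mathcal J$. Let $k\ge1$, and let $e\in H^0(E(-k))$ have no zeros. Then $\phi$ is smooth, and*
$$\tau(\phi)=\mathcal F(e\wedge w)\qquad\text{for some }w\in H^0(E(k-2)).$$

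*Proof. Step 1: a finite-dimensional constraint.* The cokernel of $\bar\partial_\phi$ on $E(-k)$ is dual to $W=H^0(E(k-2))$. Put
$$W_0=\{pe:p\in H^0(\mathcal O(2k-2))\},$$
and choose a complement $W_1$ to $W_0$ in $W$. Choose a complement $Z\cong W^*$ to the range of $\bar\partial_\phi$ in $L^{4/3}$. Let $Z_0\subset Z$ be the annihilator of $W_1$.

For small $\xi$ there is a unique solution of
$$(\bar\partial_\phi+B(\xi))e_\xi=\zeta_\xi\in Z$$
with $e_\xi-e$ in a fixed closed complement of the kernel in $W^{1,4/3}$. It depends analytically on $B(\xi)\in L^2$. Define $f(\xi)\in W_1^*$ by
$$f(\xi)(w)=\int(w,\zeta_\xi)=\int(w,B(\xi)e_\xi).$$

Suppose that $f(\xi)=0$, so that $\zeta_\xi\in Z_0$. Because $B(\xi)$ is skew, $\bar\partial(e_\xi,e_\xi)=2(e_\xi,\zeta_\xi)$. By Stokes' theorem,
$$\int(pe_\xi,\zeta_\xi)=0\qquad\text{for all }p\in H^0(\mathcal O(2k-2)).$$
The pairing $(p,\zeta)\mapsto\int(pe_\xi,\zeta)$, with $\zeta\in Z_0$, is perfect at $\xi=0$ and hence for small $\xi$. Therefore $\zeta_\xi=0$ and $\phi_\xi\in\mathcal J$. So $0$ is a local minimum of $\mathcal E(\phi_\xi)$ on $\{f=0\}$.

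*Step 2: a multiplier of finite index.* Let $m=\dim_{\mathbb R}W_1$. We claim that for some unit vector $(\lambda,w)\in\mathbb R\times W_1$, the function
$$\lambda\,\mathcal E(\phi_\xi)+\operatorname{Re}f(\xi)(w)\tag{5}$$
has a critical point at $0$ of Morse index at most $m$.

Fix a finite-dimensional Euclidean subspace $X'\subset X_\phi$. On a small closed ball in $X'$, minimize
$$\mathcal E(\phi_\xi)+\tfrac j2|f(\xi)|^2+|\xi|^4.$$
By Step 1 the minimizers $\xi_j$ tend to $0$ as $j\to\infty$. Divide the first and second order conditions at $\xi_j$ by the norm of $(1,jf(\xi_j))$. Restrict the second order condition to $\ker df(\xi_j)$, which has codimension at most $m$. Passing to a subsequential limit proves the claim on $X'$.

The unit multipliers that work on $X'$ form a nonempty compact set, which shrinks as $X'$ grows. These sets therefore have a common point. This proves the claim.

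*Step 3: $\lambda\neq0$.* Suppose that $\lambda=0$, so that $w\ne0$. Since $e$ has no zeros and $w\notin W_0$, we have $e\wedge w\not\equiv0$. Also $(e,e)=(e,w)=0$, because these are holomorphic sections of line bundles of negative degree. By (G1), $R(e\wedge w)\not\equiv0$.

The linear part of $e_\xi-e$ has $L^4$ norm at most $C\|R(\xi,\phi_{\bar z})\|_2\le C\|\xi\|_\infty$. The Hessian of (5) is therefore $Q_{\phi,e\wedge w}(\xi)+O(\|\xi\|^2_\infty)$. By Lemma 2 it has infinite index, which contradicts Step 2.

*Step 4: regularity.* After rescaling $w$, formula (3) gives the weak equation
$$\Delta\phi+\Omega\cdot d\phi=\mathcal F(e\wedge w)\in L^2.$$
By [ST, Theorem 1.1], a $W^{1,2}$ solution of such a system, with skew $\Omega\in L^2$ and right side in $L^p$, $1<p<2$, lies in $W^{2,p}_{\rm loc}$. Hence $d\phi\in L^q$ for all finite $q$. Bootstrapping the equations for $\phi$, $e$ and $w$ gives smoothness. ∎

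## 6. Proof of Theorem A

### 6.1. Generic metrics

Assume (G1) and (G2). If the holonomy algebra were abelian, the symmetric operator $R$ would take values in a Cartan subalgebra. It would then annihilate a root vector $(e_1+ie_2)\wedge(e_3+ie_4)$, contrary to (G1). So Lemmas 3 and 4 provide a minimizer $\phi\in\mathcal J$.

If $k_1=1$ or $k_2\ge1$ in (4), then $E(-1)$ has a holomorphic section without zeros. Proposition 6 with $k=1$ gives a solution of (1) with $a\ne0$.

The remaining case is
$$E=\mathcal O(k)\oplus(U\otimes\mathcal O)\oplus\mathcal O(-k),\qquad k\ge2,\quad\dim U=n-2.$$
We show that $\phi$ is then harmonic. This suffices, because $b=0$ and any nonzero $a\in H^0(E(-1))$ then solve (1).

Let $e\in H^0(E(-k))$ generate the first summand $L$. Comparing degrees gives $L^\perp=L\oplus(U\otimes\mathcal O)$, so the bilinear form on $U$ is nondegenerate. Proposition 6 shows that $\phi$ is smooth and that
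$$\tau(\phi)=\mathcal F(e\wedge w),\qquad w\in H^0(\mathcal O(k-2))\otimes U.$$
The map $\phi$ is an immersion somewhere, since otherwise $E$ would be flat and hence trivial. By (G2),
$$\mathcal F\ \text{ is injective on }H^0(K\otimes\Lambda^2E).\tag{6}$$

Take a nonzero null vector $u\in U$ and put $V=L\oplus\mathbb Cu$. This is an isotropic holomorphic subbundle of degree $k>0$. Let $\mathfrak p\subset\mathfrak{so}(E)$ be its stabilizer. The annihilator of $\mathfrak p$ in $\Lambda^2E$ is $V\wedge V^\perp$.

Let $\sigma$ be a section of a smooth complement of $\mathfrak p$. The subbundle $\exp(\sigma)V$ is holomorphic for $\bar\partial_\phi+B(\xi)$ exactly when
$$\exp(-\sigma)\,\bar\partial_\phi\exp(\sigma)+\exp(-\sigma)B(\xi)\exp(\sigma)\equiv0\pmod{\mathfrak p}.\tag{7}$$
A trivial bundle has no subbundle of positive degree, so (7) implies $\phi_\xi\in\mathcal J$.

Regard the left side of (7) as a smooth map of $(\xi,\sigma)$ from $C^{1,1/2}$ to $C^{0,1/2}$. Its linearization is
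$$(\xi,\sigma)\longmapsto\bar\partial_\phi\sigma+R(\xi,\phi_{\bar z})\pmod{\mathfrak p}.$$
The range is closed and has finite codimension. By Serre duality and (3), its annihilator consists of the $\Theta'\in H^0(K\otimes (V\wedge V^\perp))$ with $\mathcal F(\Theta')=0$. By (6), the linearization is onto.

The ordinary Lagrange multiplier theorem now gives $\tau(\phi)=\mathcal F(\Theta_u)$ for some $\Theta_u\in H^0(K\otimes (V\wedge V^\perp))$. By (6), $\Theta_u=e\wedge w$. Contraction with $u$ annihilates $V\wedge V^\perp$, so $(w,u)=0$.

Since $\dim U\ge2$, the null vectors span $U$. Hence $w=0$, and $\phi$ is harmonic.

### 6.2. Kähler targets

Negative bisectional curvature implies $R(u,\bar v)\ne0$ for all nonzero $u,v\in T^{1,0}_pN$. This excludes abelian holonomy: otherwise two orthogonal common eigenvectors would give $R(u,\bar v)=0$. So a minimizer $\phi\in\mathcal J$ exists.

The splitting $E=T\oplus T^*$ by type is holomorphic and is preserved by $B(\xi)$. After interchanging the summands if necessary, there is a nonzero $e\in H^0(T(-1))$.

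Repeat the proof of Proposition 6 inside $T(-1)$, with $W_0=0$ and $W_1=H^0(T^*(-1))$. Now $f(\xi)=0$ directly means $\zeta_\xi=0$. Every nonzero $w\in W_1$ satisfies $R(e\wedge w)\not\equiv0$, whether or not $e$ has zeros. Steps 2–4 therefore give a smooth solution of (1).

### 6.3. Real hyperbolic targets

It suffices to find a solution in hyperbolic four-space, which immerses totally geodesically in $N$. View this space as the unit ball in the quaternions. We minimize among those maps in $\mathcal J$ that satisfy
$$\phi(e^{i\vartheta}z)=e^{i\vartheta}\phi(z).$$

Write $z=e^{t+i\vartheta}$, and let $r(t)$ be the distance of $\phi(z)$ from the origin. Then $\mathcal E(\phi)\ge\pi\int(r'^2+\sinh^2r)\,dt$. Maps of bounded energy thus stay in a fixed compact ball. We embed a larger ball isometrically in a closed manifold, so that Section 2 applies.

*The class is nonempty.* In Lemma 3, let $\iota$ be left multiplication by unit quaternions. As parameter sphere take the unit quaternions $q=s+s'j$ with $s\in\mathbb C$ and $s'\in\mathbb R$. Put
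$$c(q,\vartheta)=e^{i\vartheta}qe^{-i\vartheta}=s+s'e^{2i\vartheta}j\quad(s'\ge0),\qquad c(q,\vartheta)=q\quad(s'\le0).$$
This map has degree $\pm2$. On the hemisphere $s'\ge0$, choose a smooth family of loops $\gamma_q$ with holonomy $q$, and use $\gamma_{q,\vartheta}=e^{i\vartheta}\gamma_q$. The resulting maps are equivariant.

*The minimum is attained.* In Lemma 4, choose each $a_j$ to be a weight vector for the circle action. Then $|a_j|$ is radial. The balls $B_{r_j}(x_j)$ selected there carry a definite amount of $\int|a_j|^4$, and so do all their rotations. Hence $|x_j|/r_j$ is bounded. Dilations alone therefore give a nonzero limit, and they preserve equivariance.

*The multiplier rule holds.* Put $k=k_1$ and choose a weight vector $e\in H^0(E(-k))$. It has no zeros, since $k$ is maximal. Twist the action on $\mathcal O(-k)$ by a character so that $e$ is invariant. Repeat the proof of Proposition 6 with invariant sections throughout.

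In Lemma 2, use the coordinate $t+i\vartheta$ and the equivariant fields
$$\chi_j(t)\,e^{i\vartheta}(u\cos\nu t\pm v\sin\nu t).$$
The required condition $T_1\not\equiv0$ holds because $R$ is injective on bivectors, and a nonzero null bivector has nonzero real part.

We obtain the weak equation against invariant test fields, and then against all test fields by averaging. So $\phi$ is smooth and $\tau(\phi)=\mathcal F(e\wedge w)$.

*The multiplier comes from spinors.* Write $E=\phi^*\Sigma^+\otimes\phi^*\Sigma^-$, using the half-spin bundles of the target. The circle acts trivially on the fibre of one of them at the origin, say on that of $\Sigma^-$. Both poles of $S^2$ map to the origin.

If $\phi^*\Sigma^-$ were nontrivial, its unique line subbundle of positive degree would be invariant, with weight zero at both poles. But the degree of an equivariant line bundle is, up to sign, the difference of those two weights. So $\phi^*\Sigma^-$ is trivial, and $E=\mathcal O(k)^{\oplus2}\oplus\mathcal O(-k)^{\oplus2}$.

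Consequently $e\wedge w=p\,e\wedge e'$, where $e'\in H^0(E(-k))$ and $p\in H^0(\mathcal O(2k-2))$. Factor $p=p_1p_2$ with $p_i\in H^0(\mathcal O(k-1))$. Then $a=p_1e$ and $b=p_2e'$ solve (1). They are nonzero, because the nonconstant map $\phi$ cannot be harmonic.

### 6.4. From the sphere to every spin surface

Let $(\omega,a,b)$ be the Dirac-harmonic sphere just obtained, and put $\mu=\mathcal E(\omega)$. Write the spinors as $a(\zeta)\sqrt{d\zeta}$ and $b(\zeta)\sqrt{d\zeta}$. The coefficients $a,b$ are holomorphic sections of $E_\omega$ that vanish at $\infty$.

Fix $p\in M$ and $d\ge3g+1$. By Riemann–Roch there is a meromorphic function $f$ whose only pole is at $p$ and has order $d$.

The bundle $S((g+1)p)$ has degree $2g$, so it has sections $t_1,t_2$ without common zeros. The map $(s_1,s_2)\mapsto t_1s_2-t_2s_1$ gives an exact sequence
$$0\to\mathcal O((d-g-1)p)\to S(dp)^{\oplus2}\to K((d+g+1)p)\to0 .$$
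The first bundle has degree at least $2g$, so its $H^1$ vanishes. Hence $df=t_1s_2-t_2s_1$ for some $s_1,s_2\in H^0(S(dp))$.

Put
$$\phi=\omega\circ f,\qquad \tilde a=t_1\,(a\circ f)+t_2\,(b\circ f),\qquad\tilde b=s_1\,(a\circ f)+s_2\,(b\circ f).$$
The sections $a\circ f$ and $b\circ f$ vanish to order at least $d$ at $p$. Thus $\tilde a,\tilde b\in H^0(S\otimes E_\phi)$. Moreover $\tilde a\wedge\tilde b=df\,(a\wedge b)\circ f$, and so
$$\mathcal F(\tilde a\wedge\tilde b)=|f'|^2\,\tau(\omega)\circ f=\tau(\phi).$$
This is a Dirac-harmonic map of energy $d\mu$. It is coupled whenever $\omega$ is not harmonic. Theorem A follows. ∎

## 7. Proof of Theorem B

Split $E_\phi=L_\phi\oplus L_\phi^{-1}$ by type, with $\deg L_\phi=-|\deg\alpha\cdot\chi(N)|$. Put
$$r=\deg(S\otimes L_\phi)=g-1-|\deg\alpha\cdot\chi(N)|.$$
If $r<0$, then $a$ and $b$ both take values in $L_\phi^{-1}$. So $a\wedge b=0$ and $\phi$ is harmonic.

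Assume now that $r\ge0$. All harmonic maps in $\alpha$ have the same energy [Ha]. It therefore suffices to find, for every $\Lambda>0$, a solution in $\alpha$ with $\mathcal E\ge\Lambda$.

Fix a conformal metric on $M$, and use it to regard $\tau$ and $\mathcal F$ as vector fields. Let $\mathcal M$ be the component $\alpha$ of the Hilbert manifold $W^{2,2}(M,N)$.

Since $K_N<0$, the Bochner formula gives $\|\nabla d\phi\|_2^2\le\|\tau(\phi)\|_2^2+C\mathcal E(\phi)$. Ladyzhenskaya's inequality, applied to $|d\phi|$, then gives
$$\|\phi\|_{W^{2,2}}^2+\|d\phi\|_4^4\le C\big(1+\|\tau(\phi)\|_2^2\big),\tag{8}$$
where $C$ depends only on $M$, $N$ and an upper bound for $\mathcal E(\phi)$.

### Step 1. The period map

Put $H=H^{0,1}(M)=H^0(K)^*$. After choosing an origin, $\mathrm{Pic}^r(M)=H/\Gamma$ for a lattice $\Gamma$.

The map $\phi\mapsto[S\otimes L_\phi]$ lifts to a map $\kappa:\mathcal M\to H$. Indeed, a loop in $\mathcal M$ is a map $\Phi:M\times S^1\to N$. Its image in $\pi_1\mathrm{Pic}^r=H^1(M;\mathbb Z)$ evaluates on a closed curve $\gamma$ to the Euler number of $\Phi^*TN$ on $\gamma\times S^1$, up to sign. This number vanishes, because maps from a torus to $N$ have degree zero.

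We have
$$\kappa(\phi_\xi)=\kappa(\phi)+\big[B(\xi)|_{L_\phi}\big],\tag{9}$$
so $\kappa$ is smooth even on the manifold of $W^{1,4}$ maps.

For $\theta\in H^0(K)$, put $\Theta_\theta=\theta\,l\wedge l^*$, where $l\in L_\phi$, $l^*\in L_\phi^{-1}$ and $(l,l^*)=1$. The expansion of $\operatorname{Re}\langle\theta,\kappa(\phi_\xi)-\kappa(\phi)\rangle$ is (3) with $\Theta=\Theta_\theta$. Since $K_N$ has no zeros, $R(\Theta_\theta)\not\equiv0$ whenever $\theta\ne0$.

**Claim 1.** *$\kappa$ is bounded on each set $\{\mathcal E\le\Lambda\}$.*

By density it suffices to consider smooth $\phi$. Run the Eells–Sampson flow $\phi_t$ for $0\le t\le1$. Then $\int_0^1\|\tau(\phi_t)\|_2^2\,dt\le\Lambda$, and
$$|\partial_t\kappa(\phi_t)|\le C\|\tau(\phi_t)\|_2\|d\phi_t\|_2 .$$
So $\kappa$ changes by at most $C\Lambda$. At some time $\|\tau(\phi_t)\|_2^2\le\Lambda$. By (8), $\phi_t$ then lies in a fixed compact subset of $W^{1,4}$, on which $\kappa$ is bounded.

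**Claim 2.** *There is an open affine cone $\mathcal C\subset H$ such that $\kappa$ has a continuous right inverse over every compact subset of $\mathcal C$.*

Fix a smooth $\phi\in\mathcal M$. On a coordinate disc take an orthonormal frame $e_1,e_2$ of $\phi^*TN$, a cutoff $\chi$, and a real linear function $\ell$. Put
$$\xi=\nu^{-1/2}\chi\,(e_1\cos\nu\ell+e_2\sin\nu\ell).$$
By (2), and because $B$ is linear in the derivatives,
$$B(\xi)|_{L_\phi}=\pm\tfrac i2K_N(\phi)\chi^2\ell_{\bar z}+O(\nu^{-1/2}).$$
Let $v\in H$ be the class of the leading term. As a functional on $H^0(K)$, it can be made arbitrarily close to any complex multiple of evaluation at any point. So we can choose $2g$ disjoint discs whose classes $v_1,\dots,v_{2g}$ form a real basis of $H$.

As $\nu\to\infty$, the map
$$s\longmapsto\kappa\Big(\exp_\phi\sum_j\sqrt{s_j}\,\xi_j\Big)$$
converges in $C^1_{\rm loc}((0,\infty)^{2g})$ to the affine map $s\mapsto\kappa(\phi)+\sum s_jv_j$. The inverse function theorem proves the claim, with $\mathcal C$ the image of this affine map.

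### Step 2. Homology classes far out

Let
$$Y=\{(D,v)\in\mathrm{Sym}^rM\times H:[\mathcal O(D)]=v\bmod\Gamma\},\qquad u(D,v)=v.$$
Then $Y$ is a smooth $\Gamma$-covering of $\mathrm{Sym}^rM$, and $u$ is proper. The annihilator of the image of $du$ at $(D,v)$ is $H^0(K(-D))$ [ACGH, Ch. IV].

By Macdonald's formula [Ma],
$$\chi(\mathrm{Sym}^rM)=(-1)^r\binom{2g-2}{r}\ne0.$$
This number is the alternating sum of the ranks of the modules $H_q(Y;\mathbb Q)$ over the domain $\mathbb Q[\Gamma]$. So some $H_q(Y;\mathbb Q)$ contains a class whose $\Gamma$-translates are linearly independent. Infinitely many of these translates are represented by cycles in $u^{-1}(\mathcal C)$.

By Claim 1, the set
$$Y_\Lambda=\Big\{|u|\le\sup_{\mathcal E\le\Lambda}|\kappa|+\sqrt{2\Lambda}\Big\}$$
is compact. The classes represented in it form a finite-dimensional space. Choose a cycle in $u^{-1}(\mathcal C)$ whose class $\sigma$ is not represented in $Y_\Lambda$.

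By Claim 2, this cycle lifts to a cycle in $\{(\phi,y):\kappa(\phi)=u(y)\}$. Let $\hat\sigma\in H_q(\mathcal M\times Y;\mathbb Q)$ be the class of the lift. It projects to $\sigma$, so it is nonzero.

### Step 3. Min–max

For $0<\epsilon\le1$, define on $\mathcal M\times Y$
$$I_\epsilon(\phi,y)=\mathcal E_\epsilon(\phi)+\frac1{2\epsilon}|\kappa(\phi)-u(y)|^2,\qquad \mathcal E_\epsilon=\mathcal E+\epsilon\|\tau\|_2^2.$$
Let $c_\epsilon$ be the infimum of $\max I_\epsilon$ over cycles representing $\hat\sigma$. The lifted cycle gives $c_\epsilon\le C$, independently of $\epsilon$. Since $\{I_\epsilon\le\Lambda\}$ projects into $Y_\Lambda$, we also have $c_\epsilon\ge\Lambda$.

We use the following standard theorem [MP, LS, Vi]. Suppose that a smooth function on a complete Hilbert manifold is bounded below, satisfies the Palais–Smale condition, and has Fredholm Hessians at its critical points. Then the min–max value of a nonzero $q$-dimensional homology class is attained at a critical point of Morse index at most $q$.

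We check the hypotheses. By (8) and Claim 1, on a sublevel set $\phi$ is bounded in $W^{2,2}$ and $y$ stays in a compact set. With $\mathrm{II}$ the second fundamental form of $N\subset\mathbb R^{n'}$,
$$|\tau|^2=|\Delta\phi|^2-|\operatorname{tr}\mathrm{II}(d\phi,d\phi)|^2.$$
Use the norm $\|\phi\|^2_{W^{2,2}}=\int|\Delta\phi|^2+|\phi|^2$. Then $I_\epsilon-\epsilon\|\phi\|_{W^{2,2}}^2$ is smooth in the $W^{1,4}$ topology, and $W^{2,2}$ embeds compactly in $W^{1,4}$.

If a Palais–Smale sequence has $\phi_j\rightharpoonup\phi$, test with $\Pi(\phi_j)(\phi_j-\phi)$. The normal part of $\phi_j-\phi$ is quadratic in $\phi_j-\phi$, so it tends to zero in $W^{2,2}$. It follows that $\langle\phi_j,\phi_j-\phi\rangle_{W^{2,2}}\to0$, which gives strong convergence.

Similarly, the Hessian in the $\phi$ directions is
$$2\epsilon\|\xi\|^2_{W^{2,2}}+O(\|\xi\|_{W^{1,4}}\|\xi\|_{W^{2,2}}).$$
As $Y$ is finite-dimensional, the full Hessian is Fredholm.

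We obtain critical points $(\phi_\epsilon,y_\epsilon)$ at level $c_\epsilon$ with index at most $q$. Define $\theta_\epsilon\in H^0(K)$ by
$$\operatorname{Re}\langle\theta_\epsilon,v\rangle=-\epsilon^{-1}\big(\kappa(\phi_\epsilon)-u(y_\epsilon)\big)\cdot v\qquad(v\in H),$$
where the dot is the real inner product on $H$. The critical point equations are
$$\theta_\epsilon\circ du_{y_\epsilon}=0,\qquad \int\big(\tau(\phi_\epsilon),(1+2\epsilon J)\xi\big)=\int\big(\mathcal F(\Theta_{\theta_\epsilon}),\xi\big).\tag{10}$$
Here $J=\nabla^*\nabla-\operatorname{tr}R(\cdot,d\phi_\epsilon)d\phi_\epsilon$ is the Jacobi operator. It is nonnegative because $K_N<0$.

### Step 4. The index bound controls the multiplier

Suppose that $|\theta_\epsilon|\to\infty$ along a sequence. Pass to a subsequence with $-\theta_\epsilon/|\theta_\epsilon|\to\hat\theta$ and $\phi_\epsilon\rightharpoonup\phi$ in $W^{1,2}$.

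By Lemma 2 there is a space $\mathcal V$ of smooth $\mathbb R^{n'}$-valued functions, of dimension $q+2g+1$, on which
$$\eta\longmapsto Q_{\phi,\Theta_{\hat\theta}}(\Pi(\phi)\eta)$$
is negative definite. The integrand is affine in $d\phi$, with coefficients continuous in $(\phi,\hat\theta)$. So the corresponding forms for $(\phi_\epsilon,-\theta_\epsilon/|\theta_\epsilon|)$ converge to this form on $\mathcal V$.

For $\eta\in\mathcal V$, put $\xi=\Pi(\phi_\epsilon)\eta$. By the chain rule and (8),
$$\frac{d^2}{ds^2}\Big|_{s=0}\mathcal E_\epsilon(\exp_{\phi_\epsilon}s\xi)\le C|\eta|^2\Big(1+\epsilon\|\phi_\epsilon\|_{W^{2,2}}^2+\epsilon\|d\phi_\epsilon\|_4^4\Big)\le C|\eta|^2.$$
The condition $d\kappa(\xi)=0$ defines a subspace of $\mathcal V$ of dimension at least $q+1$. On this subspace, the Hessian of $I_\epsilon$ in the direction $(\xi,0)$ is at most $(C-c|\theta_\epsilon|)|\eta|^2$, with $c>0$. It is eventually negative definite, which contradicts the index bound. Hence $\theta_\epsilon$ is bounded.

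### Step 5. Passing to the limit

By the Lax–Milgram theorem and elliptic regularity, there is $\xi\in W^{2,2}$ with $(1+2\epsilon J)\xi=\tau(\phi_\epsilon)$. Since $J\ge0$, it satisfies $\|\xi\|_2\le\|\tau(\phi_\epsilon)\|_2$. Using this $\xi$ in (10) gives
$$\|\tau(\phi_\epsilon)\|_2\le\|\mathcal F(\Theta_{\theta_\epsilon})\|_2\le C.$$

By (8), $\phi_\epsilon$ is bounded in $W^{2,2}$. Along a sequence $\epsilon\to0$, we have $\phi_\epsilon\to\phi$ weakly in $W^{2,2}$ and strongly in $W^{1,4}$. We may also assume $\theta_\epsilon\to\theta$ and $y_\epsilon\to(D,v)$.

The term $\epsilon\|\tau(\phi_\epsilon)\|_2^2$ tends to zero. So does the penalty term, which is $O(\epsilon|\theta_\epsilon|^2)$. Therefore $\phi\in\alpha$, $\mathcal E(\phi)\ge\Lambda$ and $\kappa(\phi)=v$. Passing to the limit in (10), with test fields $\Pi(\phi_\epsilon)\eta$, we find
$$S\otimes L_\phi\cong\mathcal O(D),\qquad\theta\in H^0(K(-D)),\qquad\tau(\phi)=\mathcal F(\Theta_\theta).$$
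Elliptic bootstrapping shows that $\phi$ is smooth.

Choose $a\in H^0(S\otimes L_\phi)$ with divisor $D$. Then $b=\theta/a$ is a holomorphic section of $S\otimes L_\phi^{-1}$, and $a\wedge b=\Theta_\theta$. Thus $(\phi,a,b)$ solves (1). ∎

**Proof of Corollary C.** For $g\ge1$, apply Theorem B to the null-homotopic class of maps into a closed hyperbolic surface. Lift the solution to the hyperbolic plane, and compose with a totally geodesic immersion into $N$. For $g=0$, use Theorem A if $n\ge4$, and the isotropy argument of Section 2 if $n\le3$. ∎
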